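\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\Ha}{\mathcal H}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Partial regularity and blow-up profiles without symmetry\\ in supercritical fully parabolic Keller--Segel systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study arbitrary nonnegative classical solutions of
\begin{equation}\tag{$\star$}
 u_t=\nabla\cdot(D(u)\nabla u-S(u)\nabla v),\qquad v_t=\Delta v-v+u
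\end{equation}
in any smooth, bounded domain $\Omega\subset\R^n$, $n\in\{2,3\}$. Here $D(u)$ and $S(u)$ are comparable to $(u+1)^{m-1}$ and $u$, with $\frac{n-2}n<m<1$, so that blow-up occurs at every mass level. We prove that the blow-up set $\B$ of every solution exploding at a finite time $T$ satisfies
\[
 \Ha^{n-\frac2{2-m}}(\B)\le C\int_\Omega u_0,
\]
and that $u(\cdot,t)$ converges to a blow-up profile in $C^2_{\rm loc}(\Ob\setminus\B)$ as $t\nearrow T$. Nothing is assumed about symmetry, energy or blow-up rate. The key is a regularity criterion which only asks the local mass to be small at the critical scaling.

\smallskip\noindent
\textbf{Key words:} blow-up set; blow-up profile; partial regularity; chemotaxis\\
\textbf{AMS Classification (2020):} 35B44 (primary); 35B65, 35K59, 92C17 (secondary)
\end{abstract}

\section{Introduction}

Much of the interest in the chemotaxis system
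\begin{equation}\label{KS}\tag{KS}
\begin{cases}
 u_t=\nabla\cdot(D(u)\nabla u-S(u)\nabla v)&\text{in }\Omega\times(0,T),\\
 v_t=\Delta v-v+u&\text{in }\Omega\times(0,T),\\
 \partial_\nu u=\partial_\nu v=0&\text{on }\partial\Omega\times(0,T),\\
 u(\cdot,0)=u_0,\ v(\cdot,0)=v_0&\text{in }\Omega,
\end{cases}
\end{equation}
which goes back to Keller and Segel \cite{KS}, comes from its ability to form singularities. Here $u$ is the density of cells which are attracted by a signal $v$ of their own making, and $\Omega\subset\R^n$ is a smooth, bounded domain.

For the prototypes $D(u)=(u+1)^{m-1}$ and $S(u)=u(u+1)^{q-1}$, a good deal is known about \emph{whether} singularities form. They do not if $m-q>\frac{n-2}n$ \cite{ISY,TW}. In the supercritical case $m-q<\frac{n-2}n$, radial solutions of any mass can blow up in finite time, at least if $n\ge2$ and $q\ge1$; see \cite{CS1,CS2,W13} and, for further exponents, \cite{CF}.

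Much less is known about \emph{where} they form and what is left at the blow-up time. For radial solutions in a ball, Winkler \cite{W20} (for $m=q=1$) and Fuest \cite{F} (for $m>\frac{n-2}n$ and $-\frac1n<m-q\le\frac{n-2}n$) showed that only the origin can be singular. Away from it, $u$ converges to a blow-up profile $U$, and
\begin{equation}\label{eq:fuest}
 U(x)\le C_a|x|^{-a}\qquad\text{for each }a>\frac{n(n-1)}{(m-q)n+1}.
\end{equation}
For radially decreasing solutions of a parabolic--elliptic simplification, sharp estimates are available \cite{SW}.

Without symmetry, blow-up sets have mainly been controlled in mass-critical problems, where every blow-up point consumes a fixed amount of mass. We refer to \cite{SS,Su} for parabolic--elliptic systems. For \eqref{KS} with $n=2$ and $m=q=1$, the blow-up set is finite if the free energy remains bounded \cite{NSS}. Other nonradial results give lower bounds for the growth near a blow-up point \cite{HW,MS} or construct particular singularities of the parabolic--elliptic system (see \cite{CNNZ} and the references there).

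In the supercritical case, an arbitrarily small mass can produce a singularity. Mass conservation therefore does not obviously prevent blow-up points from being dense, in which case no profile in the above sense would exist on any open set. We are not aware of an earlier result excluding this for general solutions of a supercritical system \eqref{KS}. We provide one for linearly growing sensitivities and decaying diffusivities in the two physical dimensions.

\medskip\noindent\textbf{Main results.}
Throughout the paper we assume that
\begin{equation}\label{eq:m}
 n\in\{2,3\},\qquad \frac{n-2}n<m<1,\qquad \alpha:=\frac2{2-m}\in(1,2),
\end{equation}
and that $D,S\in C^2([0,\infty))$ satisfy, for some $K_0\ge1$ and all $\xi\ge0$,
\begin{equation}\label{eq:DS}
 K_0^{-1}(\xi+1)^{m-1}\le D(\xi)\le K_0(\xi+1)^{m-1},\qquad K_0^{-1}\xi\le S(\xi)\le K_0\xi .
\end{equation}
A \emph{solution} is a pair of nonnegative functions in $C^0(\Ob\times[0,T))\cap C^{2,1}(\Ob\times(0,T))$, $T\in(0,\infty]$, which solves \eqref{KS} with $v_0\in W^{1,\infty}(\Omega)$. Its conserved mass is $M:=\int_\Omega u_0$.

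The first result is a local regularity criterion. Since $v$ remembers the past, we measure the mass in $\Omega_R(x):=\Ob\cap B_R(x)$ together with an average over its recent history: for $\vt\in(0,\frac12)$ let
\begin{equation}\label{eq:M}
 \M(x,t,R):=\int_{\Omega_R(x)}u(\cdot,t)+R^{-2\vt}\int_{(t-R^2)_+}^t(t-t')^{\vt-1}\int_{\Omega_R(x)}u(\cdot,t')\,\mathrm dt'.
\end{equation}

\begin{theorem}\label{th:eps}
Let $\beta\in(1,\alpha)$. There are $\vt\in(0,\frac12)$ and $\eta,\delta,C>0$, depending only on $\Omega,m,K_0$ and $\beta$, and for each solution there is $r_0>0$, depending in addition only on $M$ and $\|v_0\|_{W^{1,\infty}(\Omega)}$, such that the following holds. If $x_0\in\Ob$, $t_0\in(0,T)$ and $r\in(0,r_0]$ satisfy
\begin{equation}\label{eq:small}
 \M(x_0,t_0,R)\le\eta\,r^{n-\alpha}\Big(\frac Rr\Big)^{n-\beta}\qquad\text{for all }R\ge r,
\end{equation}
then
\begin{equation}\label{eq:bound}
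 u(x,t)\le Cr^{-\alpha}\qquad\text{for all }x\in\Omega_{r/2}(x_0)\text{ and all }t<T\text{ with }\tfrac78\delta r^\alpha\le t-t_0\le\delta r^\alpha .
\end{equation}
\end{theorem}

\begin{remark}
(i) Nothing is required below the scale $r$. A tiny cluster may well blow up before time $t_0+\frac78\delta r^\alpha$, and then \eqref{eq:bound} is void. The point is that a solution which survives until then has become regular near $x_0$. The case $T=t_0+\delta r^\alpha$ is allowed.

(ii) The powers of $r$ are the critical ones: the system $u_t=\Delta u^m-\nabla\cdot(u\nabla v)$, $-\Delta v=u$ is invariant under $u\mapsto r^\alpha u(rx,r^\alpha t)$.
\end{remark}

Combined with mass conservation, the criterion gives a time-uniform estimate, which takes the place of \eqref{eq:fuest} when there is no center of symmetry. Let $\Ha^s_\infty(E)$ be the infimum of $\sum_ir_i^s$ over all countable covers of $E$ by balls of radii $r_i$.

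\begin{theorem}\label{th:level}
Let $s\in[n-\alpha,n-1)$. There is $C=C(\Omega,m,K_0,s)$, and for each solution there is $\lambda_0>0$, such that
\begin{equation}\label{eq:level}
 \Ha^s_\infty\big(\{u(\cdot,t)>\lambda\}\big)\le CM\lambda^{\frac{n-s}\alpha-1}\qquad\text{for all }t\in(0,T)\text{ and }\lambda\ge\lambda_0 .
\end{equation}
\end{theorem}

\begin{remark}
For a radial solution, $u(x,t)>\lambda$ implies that the set in \eqref{eq:level} contains a sphere of radius $|x|$. Taking $s$ close to $n-1$ gives $u(x,t)\le C_a|x|^{-a}$ for all $a>\frac{2(n-1)}m$. This exponent is smaller than the one in \eqref{eq:fuest}, and the restriction $m>1-\frac1n$ needed there for $q=1$ is not required.
\end{remark}

Our main result concerns the \emph{blow-up set} $\B$, that is, the compact set of all $x\in\Ob$ such that $u$ is unbounded in $\Omega_R(x)\times(0,T)$ for every $R>0$.

\begin{theorem}\label{th:main}
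There is $C=C(\Omega,m,K_0)$ such that every solution with $T<\infty$ satisfies
\begin{equation}\label{eq:haus}
 \Ha^{n-\alpha}(\B)\le CM .
\end{equation}
Furthermore, there are nonnegative $U,V\in C^2(\Ob\setminus\B)$ and a nonnegative Radon measure $\mu$ supported in $\B$ such that, as $t\nearrow T$,
\[
 u(\cdot,t)\to U\ \text{ and }\ v(\cdot,t)\to V\ \text{ in }C^2_{\rm loc}(\Ob\setminus\B),
 \qquad u(\cdot,t)\overset{*}{\rightharpoonup}U\,\mathrm dx+\mu\ \text{ in }(C^0(\Ob))^* .
\]
The estimate \eqref{eq:level} also holds with $\B\cup\{U>\lambda\}$ in place of $\{u(\cdot,t)>\lambda\}$.
\end{theorem}

\begin{remark}
(i) As $n-\alpha<n-1$, the blow-up set is totally disconnected if $n=2$ and contains no piece of a surface if $n=3$. We do not know whether the dimension $n-\alpha$ is attained.

(ii) Finite-time blow-up does occur in every $\Omega$ and for every $M>0$; see Lemma~\ref{lm:bu}.

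(iii) The classical case $m=1$ is not covered, and neither are $q\ne1$ or $n\ge4$. For $m=1$ our Lemma~\ref{lm:slice} is false, because of the concentrating solutions of the planar Liouville equation.
\end{remark}

\noindent\textbf{Plan of the paper.}
The overall scheme, a decay estimate across scales followed by a covering argument, is that of Caffarelli, Kohn and Nirenberg \cite{CKN}. The obstacle is that the free energy of \eqref{KS} is not bounded from below, so that its dissipation is not controlled a priori.

For radial solutions, Winkler \cite{W13} and Cie\'slak and Stinner \cite{CS1,CS2} bounded the negative part of the energy by a sublinear power of the dissipation. In Section~\ref{sec:slice} we prove a local inequality of this kind without symmetry, and for the supremum of the signal. The tool is a monotonicity formula of Almgren--Weiss type \cite{We}, applied at a maximum point. Such formulas were used in \cite{DWW} for $\Delta W=W^{-p}$, the equation solved by the steady states of the pure power model.

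Section~\ref{sec:local} turns this into a local bound for the dissipation. As in the work of Giga and Kohn \cite{GK} on the semilinear heat equation, the bound comes from the fact that the solution continues to exist. Localized free energies appear already in \cite{NSS}, but a plain cutoff does not suffice here, because at high densities the signal diffuses much faster than the cells. We localize the source of the signal instead. We deduce that mass moves slowly and that a small mass spreads out. Section~\ref{sec:eps} iterates these two facts to prove Theorem~\ref{th:eps}, and Section~\ref{sec:profile} contains the proofs of Theorems~\ref{th:level} and~\ref{th:main}.

\section{Pointwise estimates for the signal in terms of the dissipation}\label{sec:slice}

We fix $\beta\in(1,\alpha)$ and choose $\gamma\in(n-2,\frac n2)$ so close to $n-2$ that
\begin{equation}\label{eq:e}
 e_1:=\frac{2\gamma+2-n}{2\gamma+4-n}<\frac\beta{\beta+2},\quad
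 e_2:=\frac\gamma{3\gamma+4-n}<\frac m{m+1},\quad
 e_3:=\frac\gamma{(2-m)\gamma+2-2m}<m .
\end{equation}
This is possible by \eqref{eq:m}: as $\gamma\searrow n-2$, the three numbers tend to $0$ if $n=2$, and to $\frac13,\frac14,\frac1{4-3m}$ if $n=3$. Note that $e_1,e_2<\frac12$. We put
\[
 p:=\frac n{\gamma+1}\in(1,2),\qquad \vt:=\frac{\gamma+2-n}2\in\big(0,\tfrac12\big),
\]
so that $W^{1,p}\hookrightarrow L^{n/\gamma}\hookrightarrow L^2$ on balls.

Boundary points will be treated by reflection. For this reason, in Sections~\ref{sec:slice} and~\ref{sec:local} we work in the coordinate balls $B_\rho=\{|x|<\rho\}$, $\rho\le1$, with a Riemannian metric $g$ which is \emph{admissible}: $\frac1{16}\mathrm{Id}\le g\le\mathrm{Id}$, and $g$ has Lipschitz constant at most $1$. Differential operators, inner products and integrals refer to $g$ unless we say otherwise. No constant depends on $g$.

In this section we consider nonnegative $u\in C^0(\overline B_1)$, $w\in C^2(\overline B_1)$ and $\Pi\in W^{1,\infty}(B_1)$ such that
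\begin{equation}\label{eq:stat}
 -\Delta w=u-f,\qquad \nabla\Pi-u\nabla w=\sqrt u\,j,\qquad \Pi\le\Lambda u^m\qquad\text{a.e. in }B_1
\end{equation}
for some $\Lambda>0$, $f\in L^2(B_1)$ and $j\in L^2(B_1;\R^n)$. One should think of $\Pi$ as a pressure and of $f$ and $j$ as the two dissipated quantities. We first show that $w$ has no thin peaks.

\begin{lemma}\label{lm:peak}
There is $\delta_*\in(0,1)$ such that if $w\le2$ in $B_1$ and each of $\Lambda$, $\|w\|_{L^1(B_1)}$, $\|f\|_{L^2(B_1)}$ and $\|j\|_{L^2(B_1)}$ is at most $\delta_*$, then $w(0)<1$.
\end{lemma}

\begin{proof}
Suppose that $w(0)\ge1$. Then $w-16|x|^2$ attains its maximum at some $x_1\in\overline B_{1/4}$. We have $w(x_1)\ge1$, and $W:=w(x_1)-w$ satisfies $W\ge-C|x-x_1|$. After an affine change of coordinates, $x_1=0$ and
\[
 |g-\mathrm{Id}|\le C|x|,\qquad |W|\le2,\qquad W\ge-C|x|,\qquad W(0)=0
\]
in a ball $B_{2r_1}$. Here and below, $r_1\in(0,1)$ and $C$ depend only on $n$ and $m$. Let $r\le r_1$. We test the first equation in \eqref{eq:stat} with $\zeta$ and with $\zeta w$, where $\zeta$ is a cutoff between $B_r$ and $B_{2r}$, and move the derivatives onto $\zeta$. Since $\frac n2\ge n-2$, this gives
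\begin{equation}\label{eq:cacc}
 \int_{B_r}u+\int_{B_r}|\nabla w|^2\le C\delta_*r^{\frac n2}+Cr^{-2}\int_{B_{2r}}w\le C\min\{r^{n-2},\delta_*r^{-2}\}.
\end{equation}
By H\"older's inequality, also $\int_{B_r}\Pi\le Cr^{n-2m}$.

In the rest of the proof all notation is Euclidean. With $\varphi_r:=\frac12(1-|x|^2/r^2)_+$ let
\[
 E(r):=r^{2-n}\int\varphi_r|\nabla W|^2,\qquad I_i(r):=r^{-n}\int_{B_r}W^{2-i}(x\cdot\nabla W)^i\quad(i=0,1,2).
\]
Then $rI_0'=2I_1$. We test the first equation in \eqref{eq:stat} with $\varphi_rW$. By \eqref{eq:cacc}, replacing $g$ by the identity causes an error of at most $Cr^{n-1}$. As $u\ge0$ and $W\ge-Cr$ in $B_r$, we obtain
\begin{equation}\label{eq:outer}
 E-I_1\le Cr+Cr^{2-n}\Big(r\int_{B_r}u+\int_{B_r}|f|\Big)\le Cr^{\frac12}.
\end{equation}
Next we multiply the same equation by $\Xi\cdot\nabla w$, where $\Xi:=\varphi_rx$, express $u\nabla w$ by the second equation in \eqref{eq:stat} and integrate by parts. Since $|\Xi|\le r$, $|D\Xi|\le C$ and $g$ is Lipschitz continuous,
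\[
 \Big|\int\Big(\nabla w\otimes\nabla w-\frac12|\nabla w|^2\mathrm{Id}\Big):D\Xi\Big|
 \le C\int_{B_r}\Big(r|\nabla w|^2+\Pi+r|f||\nabla w|+r\sqrt u\,|j|\Big).
\]
As $D\Xi=\varphi_r\mathrm{Id}-r^{-2}x\otimes x$ in $B_r$, the integral on the left equals $\frac12r^{n-2}(rE'-2I_2)$. Hence
\begin{equation}\label{eq:inner}
 |rE'-2I_2|\le C\big(r+r^{2-2m}+r^{2-\frac n2}\big)\le Cr^{4a},\qquad 4a:=\min\big\{\tfrac12,\,2-2m\big\}.
\end{equation}
This is where $m<1$ and $n\le3$ are essential. By \eqref{eq:outer} and \eqref{eq:inner},
\[
 r^{1+2a}\big(r^{-2a}(E-aI_0)\big)'=rE'-2aI_1-2aE+2a^2I_0
 \ge2r^{-n}\int_{B_r}(x\cdot\nabla W-aW)^2-Cr^{4a}.
\]
Because $W\in C^1$ and $W(0)=0$, both $E$ and $I_0$ are $O(r^2)$ as $r\to0$. Integration therefore yields $aI_0(r)\le E(r)+Cr^{4a}$. Finally, $W^2\ge1-4w$ and \eqref{eq:cacc} turn this into
\[
 a|B_1|\le Cr^{4a}+C\delta_*r^{-n}.
\]
This is false if first $r$ and then $\delta_*$ is chosen small.
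\end{proof}

By scaling, Lemma~\ref{lm:peak} gives a bound for
\[
 \omega_\rho:=1+\sup_{B_\rho}w+\int_{B_\rho}|\nabla w|^2 .
\]
What matters later is that even $\omega_\rho^2$ grows sublinearly in $\|f\|_{L^2}^2+\|j\|_{L^2}^2$.

\begin{lemma}\label{lm:slice}
Let $\Lambda\ge1$ and $\|u\|_{L^1(B_1)}+\|w\|_{W^{1,p}(B_1)}\le K$. Then, for $\frac12\le\rho<\rho'\le1$,
\[
 \omega_\rho\le\frac{C(K)}{(\rho'-\rho)^2}\Big(\|f\|_{L^2(B_{\rho'})}^{2e_1}+\|j\|_{L^2(B_{\rho'})}^{2e_2}+\Lambda^{e_3}\Big).
\]
\end{lemma}

\begin{proof}
Write $\|\cdot\|$ for the norm of $L^2(B_{\rho'})$ and $\Sigma\ge1$ for the sum in brackets. We may assume that $(\rho'-|x|)^\gamma w(x)$ has a positive maximum over $\overline B_{\rho'}$, attained at $x_1$. Put $d:=\rho'-|x_1|$ and $w_1:=w(x_1)$. Then $w\le(\frac43)^\gamma w_1\le2w_1$ in $B_{d/4}(x_1)$. Let $\ell:=c_1w_1^{-1/\gamma}$ with a large $c_1=c_1(K)$.

If $\ell>\frac d4$, then $d^\gamma w_1\le C$. Otherwise we evaluate
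\[
 w_1^{-1}w,\qquad \ell^2w_1^{-1}u,\qquad \ell^2w_1^{-2}\Pi,\qquad \ell^2w_1^{-1}f,\qquad \ell^2w_1^{-3/2}j
\]
at $x_1+\ell x$. These functions satisfy \eqref{eq:stat} for the admissible metric $g(x_1+\ell x)$, with $\ell^{2-2m}w_1^{m-2}\Lambda$ in place of $\Lambda$. The first one equals $1$ at the origin. Its $L^1$ norm is at most $Cw_1^{-1}\ell^{-\gamma}\|w\|_{L^{n/\gamma}(B_1)}\le\delta_*$ if $c_1$ is large. By Lemma~\ref{lm:peak},
\[
 \max\big\{\ell^{2-\frac n2}w_1^{-1}\|f\|,\ \ell^{2-\frac n2}w_1^{-\frac32}\|j\|,\ \ell^{2-2m}w_1^{m-2}\Lambda\big\}>\delta_* .
\]
Inserting $\ell$ and using $\frac\gamma{2\gamma+4-n}\le e_1$, we get $w_1\le C\Sigma$. In both cases,
\begin{equation}\label{eq:sup}
 w(x)\le C(\rho'-|x|)^{-\gamma}\Sigma\qquad\text{in }B_{\rho'}.
\end{equation}

For the gradient, we mollify a nonnegative $W^{1,p}$ extension of $w$ at a scale $\ell\le1$. The result $w_\ell\ge0$ satisfies $\|w-w_\ell\|+\ell\|\nabla w_\ell\|\le C\ell^{\frac n2-\gamma}$. Testing the first equation in \eqref{eq:stat} with $\zeta^2(w-w_\ell)$, where $\zeta$ is a cutoff between $B_\rho$ and $B_{(\rho+\rho')/2}$, we find
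\[
 \int\zeta^2|\nabla w|^2\le C\Big(\ell^{n-2\gamma-2}+\ell^{\frac n2-\gamma}\|f\|+\sup_{\operatorname{supp}\zeta}w+\|\nabla\zeta\|_{L^\infty}^2\Big).
\]
If $\ell^{\frac n2-\gamma-2}=1+\|f\|$, the first two terms are each at most $(1+\|f\|)^{2e_1}$. Together with \eqref{eq:sup}, this proves the lemma.
\end{proof}

\section{Local estimates for a rescaled system}\label{sec:local}

Throughout this section $K\ge1$ is fixed, while $\kappa\in(0,1]$ and $\eps>0$ are parameters. For a compact interval $I$, we consider nonnegative $u,w\in C^{2,1}(\overline B_1\times I)$ which solve
\begin{equation}\label{P}\tag{P}
 u_t=\nabla\cdot\big(\hat D(u)\nabla u-\kappa\hat S(u)(\nabla w+b)\big),\qquad \eps w_t=\Delta w+u-k
\end{equation}
weakly in $B_1\times I$. It is part of \eqref{P} that $\hat D$ and $\hat S$ are continuous and that, for all $\xi>0$ and $t\in I$,
\begin{gather}
 0<\hat D(\xi)\le K\min\{\xi^{m-1},\eps^{-1}\},\qquad K^{-1}\xi\le\hat S(\xi)\le K\xi,\label{eq:P1}\\
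 \|u\|_{L^1(B_1)}+\|w\|_{W^{1,p}(B_1)}+\|b\|_{L^\infty(B_1)}+\|k\|_{L^2(B_1)}\le K.\label{eq:P2}
\end{gather}
No boundary or initial conditions are imposed. Constants may depend on $n,m,\beta$ and $K$, but never on $\kappa$ or $\eps$.

We split the diffusion at the density $\frac1\kappa$ by setting
\[
 P(\xi):=\int_0^{\min\{\xi,1/\kappa\}}\hat D,\quad
 H(\xi):=\int_{1/\kappa}^{\max\{\xi,1/\kappa\}}\frac{\hat D}{\kappa\hat S},\quad
 G(\xi):=\int_0^\xi H,\quad
 \Pi(\xi):=\int_0^\xi\xi'H'(\xi')\,\mathrm d\xi' .
\]
Since $0<m<1$, \eqref{eq:P1} implies
\begin{equation}\label{eq:H}
 0\le H\le C\kappa^{-m},\qquad \Pi(\xi)\le C\kappa^{-1}\xi^m,\qquad P(\xi)\le C\min\{\kappa^{-m},\xi^m,\eps^{-1}\xi\}.
\end{equation}
With
\[
 h:=H(u)-w,\qquad j:=\sqrt u\,\nabla h,\qquad f:=\eps w_t+k,
\]
the first equation in \eqref{P} becomes
\begin{equation}\label{eq:split}
 u_t=\nabla\cdot\big(\nabla P(u)+\kappa\hat S(u)(\nabla h-b)\big),
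\end{equation}
and at each time $u$, $w$ and $\Pi(u)$ satisfy \eqref{eq:stat} with $\Lambda=C/\kappa$. If $I=[-1,1]$ and $\rho\in[\frac12,1]$, we put $Q_\rho:=B_\rho\times(-\rho,\rho)$ and
\[
 X(\rho):=\Big(\int_{-\rho}^\rho\omega_\rho^2\Big)^{\frac12},\qquad
 Y(\rho):=\iint_{Q_\rho}\Big(\kappa|j|^2+\frac{f^2}{1+\eps}\Big),\qquad
 Z:=\kappa^{-m}+X+\kappa X^2 .
\]
We begin with a local energy inequality which is uniform in $\eps$.

\begin{lemma}\label{lm:energy}
There are $C,N>0$ such that every solution of \eqref{P} on $[-1,1]$ satisfies
\[
 Y(\rho)\le C(\rho'-\rho)^{-N}\big(Z(\rho')+Z(\rho')^{\frac14}Y(\rho')^{\frac34}\big)\qquad\text{for }\tfrac12\le\rho<\rho'\le1 .
\]
\end{lemma}

\begin{proof}
Here $\lesssim$ hides factors $C(\rho'-\rho)^{-N}$. The quantities $\omega,X,Y,Z$ without argument, all norms of $f$ and all time integrals refer to $\rho'$. Let $\phi\in C_c^\infty(B_{\rho'};[0,1])$ be a standard cutoff with $\phi=1$ in $B_\rho$. Then
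\[
 \eps(\phi w)_t=\Delta(\phi w)+\phi u-F,\qquad F:=2\nabla\phi\cdot\nabla w+w\Delta\phi+\phi k,\qquad\|F\|_{L^2}^2\lesssim\omega .
\]

\emph{Step 1: Removing the commutator.}
If $\eps>1$, let $z:=0$ and $F_0:=F$. If $\eps\le1$, let $F_0:=0$ and let $z$ solve $\eps z_t=\Delta z+F$ in $B_1\times(-\rho',\rho')$ with zero initial and Dirichlet data. We use maximal $L^4$ regularity for nonnegative self-adjoint operators in Hilbert spaces \cite{dS}, whose constant is unaffected by rescaling time, and the elliptic $W^{2,2}$ estimate for Lipschitz coefficients \cite[Theorem~8.12]{GT}. They give
\begin{equation}\label{eq:z}
 \|\eps z_t\|_{L^4_tL^2_x}^2+\|z\|_{L^4_tW^{2,2}_x}^2\le C\|F\|_{L^4_tL^2_x}^2\lesssim X .
\end{equation}
In both cases $W:=\phi w+z$ vanishes on $\partial B_1$ and solves $\eps W_t=\Delta W+\phi u-F_0$. Define
\[
 \mathcal F:=\int\phi^2G(u)-\int\phi uW+\frac12\int|\nabla W|^2 .
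\]
By \eqref{eq:H}, \eqref{eq:z} and $W^{2,2}\hookrightarrow L^\infty$, we have $\int|\mathcal F|\,\mathrm dt\lesssim Z$. Let
\[
 \psi:=\phi^2H(u)-\phi W=\phi^2h-\phi z,\qquad
 \mathcal R:=\nabla\psi-\phi^2\nabla h=2\phi h\nabla\phi-\nabla(\phi z).
\]
The function $\mathcal F$ is absolutely continuous with $\mathcal F'=\int u_t\psi-\int W_t(\eps W_t+F_0)$. Thus \eqref{eq:split} yields
\begin{equation}\label{eq:dF}
\begin{split}
 \mathcal F'+\kappa\int\phi^2\hat S(u)|\nabla h|^2+\eps\int W_t^2
 ={}&-\kappa\int\hat S(u)\nabla h\cdot\mathcal R+\kappa\int\hat S(u)\,b\cdot(\phi^2\nabla h+\mathcal R)\\
 &-\int\nabla P(u)\cdot\nabla\psi-\int W_tF_0 .
\end{split}
\end{equation}

\emph{Step 2: The error terms.}
For $\varphi\in W_0^{1,2}(B_{\rho'})$, testing $-\Delta w=u-f$ with $\varphi^2/(w+\omega)$ gives $\int\frac{(u-f)\varphi^2}{w+\omega}\le\int|\nabla\varphi|^2$. As $\omega\le w+\omega\le2\omega$, it follows that
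\[
 \int u\varphi^2\le2\omega\int|\nabla\varphi|^2+2\int|f|\varphi^2\le C(\omega+\|f\|_{L^2})\int|\nabla\varphi|^2 .
\]
We take $\varphi=|\nabla(\phi z)|$ and recall that $z=0$ unless $\eps\le1$. Using \eqref{eq:z} and $|h|\le C\kappa^{-m}+\omega$, we obtain
\[
 \mathcal E:=\kappa\iint u|\mathcal R|^2\lesssim\kappa^{1-2m}+\kappa X^2+\kappa XY^{\frac12}\lesssim Z+(ZY)^{\frac12}.
\]
So the first two terms on the right of \eqref{eq:dF} are bounded in $L^1_t$ by
\[
 C\big(Y^{\frac12}\mathcal E^{\frac12}+Y^{\frac12}+\mathcal E^{\frac12}\big)\lesssim Z+Z^{\frac14}Y^{\frac34}.
\]
In the third term, $\nabla P(u)=0$ a.e.\ in $\{u\ge\frac1\kappa\}$, while $H(u)=0$ in $\{u<\frac1\kappa\}$. It therefore equals $-\int P(u)\Delta(\phi^2w+\phi z)$. By \eqref{eq:H}, $\|P(u)\|_{L^2}^2\le C\kappa^{-m}(1+\eps)^{-1}$. Since $-\Delta w=u-f$, the modulus of this term is
\[
 \lesssim\kappa^{-m}+\kappa^{-\frac m2}(1+\eps)^{-\frac12}\big(\|f\|_{L^2}+\omega^{\frac12}+\|z\|_{W^{2,2}}\big),
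\]
and its time integral is $\lesssim Z+(ZY)^{1/2}$. The last term occurs only for $\eps>1$, and it is then at most $\frac\eps2\int W_t^2+\frac12\int F^2$.

\emph{Step 3: Conclusion.}
We multiply \eqref{eq:dF} by a cutoff in time which equals $1$ on $(-\rho,\rho)$ and vanishes at \emph{both} ends of $(-\rho',\rho')$, and integrate. This gives
\[
 \kappa\iint_{Q_\rho}|j|^2+\eps\iint_{Q_\rho}W_t^2\lesssim Z+Z^{\frac14}Y^{\frac34}.
\]
As $f=\eps W_t-\eps z_t+k$ in $Q_\rho$, the claim follows from \eqref{eq:z}.
\end{proof}

Lemma~\ref{lm:slice} closes this inequality. By \eqref{eq:e} we can fix $\sigma_1\in[m,1)$ with $(\frac2\beta+\sigma_1)e_1<\sigma_1$.

\begin{lemma}\label{lm:diss}
There is $c_0\in(0,\frac{1-m}2]$ with the following property. Suppose that either $\eps\le1$ and $\sigma=m$, or $\eps\le\kappa^{-2/\beta}$ and $\sigma=\sigma_1$. Then every solution of \eqref{P} on $[-1,1]$ satisfies
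\[
 Y(\rho)\le C(\rho)\kappa^{-\sigma}\qquad\text{and}\qquad X(\rho)\le C(\rho)\kappa^{2c_0-\sigma}\qquad\text{for all }\rho\in[\tfrac12,1).
\]
\end{lemma}

\begin{proof}
Put $y:=1+\kappa^\sigma Y$ and $e:=\max\{e_1,e_2\}<\frac12$. Lemma~\ref{lm:slice} and H\"older's inequality in time give
\begin{equation}\label{eq:X}
\begin{split}
 \kappa^\sigma X(\rho)&\le C(\rho'-\rho)^{-2}\kappa^\sigma\Big(\big((1+\eps)Y(\rho')\big)^{e_1}+\big(\kappa^{-1}Y(\rho')\big)^{e_2}+\kappa^{-e_3}\Big)\\
 &\le C(\rho'-\rho)^{-2}\kappa^{2c_0}y(\rho')^e
\end{split}
\end{equation}
for a small $c_0>0$. Here we used $(1+\sigma)e_2<\sigma$ and $e_3<\sigma$, which follow from \eqref{eq:e} and $\sigma\ge m$, and, in the second case, the choice of $\sigma_1$.

Moreover, $\kappa^\sigma Z\le1+\kappa^\sigma X+(\kappa^\sigma X)^2$. We apply Lemma~\ref{lm:energy} and \eqref{eq:X} with an intermediate radius and then Young's inequality. With $N$ increasing from step to step, we find
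\[
 y(\rho)\le C(\rho'-\rho)^{-N}y(\rho')^{\frac{3+2e}4}\le\tfrac12y(\rho')+C(\rho'-\rho)^{-N}\qquad\text{for }\tfrac12\le\rho<\rho'\le1 .
\]
Since $y(1)<\infty$, iteration \cite[Lemma~V.3.1]{Gi} shows that $y(\rho)\le C(1-\rho)^{-N}$. The bound for $X$ now follows from \eqref{eq:X}.
\end{proof}

A first consequence is that mass cannot move quickly. This estimate holds up to the end of the time interval, which will allow us to reach the blow-up time.

\begin{lemma}\label{lm:move}
Let $\eps\le\kappa^{-2/\beta}$, and let \eqref{P} hold on $[t_1,t_2]$ with $t_2-t_1\le2$. Then, for all $\psi\in C_c^2(B_{1/2})$,
\[
 \Big|\int u(\cdot,t_2)\psi-\int u(\cdot,t_1)\psi\Big|\le C\|\psi\|_{C^2}(t_2-t_1)^{\frac{1-\sigma_1}2}.
\]
\end{lemma}

\begin{proof}
Take a subinterval of length $2l$ and map it affinely onto $[-1,1]$. This replaces $(\hat D,\kappa,\eps)$ by $(l\hat D,l\kappa,\eps/l)$. As $l\le1$ and $\beta<2$, both \eqref{eq:P1} and $\eps\le\kappa^{-2/\beta}$ are preserved. In the new variables we have $\kappa\le l$, $\int P(u)\le Cl$ and
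\[
 \ddt\int u\psi=\int P(u)\Delta\psi-\kappa\int\hat S(u)(\nabla h-b)\cdot\nabla\psi .
\]
By Lemma~\ref{lm:diss}, the variation of $\int u\psi$ over the middle half of the subinterval is at most
\[
 C\|\psi\|_{C^2}\Big(l+\big(\kappa Y(\tfrac12)\big)^{\frac12}\Big)\le C\|\psi\|_{C^2}\,l^{\frac{1-\sigma_1}2}.
\]
We cover $(t_1,t_2)$ by the middle halves of subintervals whose lengths decrease geometrically towards both endpoints, and sum.
\end{proof}

For the rest of this section we assume in addition that
\begin{equation}\label{eq:P3}
 I=[-1,1],\qquad\eps\le1,\qquad\hat D(\xi)\ge K^{-1}\xi^{m-1}\quad\text{for }\xi\ge1 .
\end{equation}
Very dense clusters hardly diffuse. The next lemma shows that they carry almost no mass if $\kappa$ is small.

\begin{lemma}\label{lm:dense}
For $\rho\in[\frac12,1)$ we have $\iint_{Q_\rho\cap\{u\ge2/\kappa\}}u\le C(\rho)\kappa^{c_0}$.
\end{lemma}

\begin{proof}
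Let $\rho':=\frac{1+\rho}2$, let $\|\cdot\|$ be the norm of $L^2(Q_{\rho'})$, and let constants depend on $\rho$. Lemma~\ref{lm:diss} gives $\|\nabla w\|^2\le C\kappa^{2c_0-m}$ and $\|f\|^2\le C\kappa^{-m}$. Outside $\{u>\frac1\kappa\}$ we have $H(u)=0$. This set has measure at most $C\kappa$, and on it $|\nabla H(u)|\le|\nabla w|+\sqrt\kappa\,|j|$. Hence $\|H(u)\|^2\le C\kappa^{1-2m}$ and $\|\nabla H(u)\|^2\le C\kappa^{-m}$. With a cutoff $\phi$ between $B_\rho$ and $B_{\rho'}$, it follows that
\[
 \iint_{Q_{\rho'}}\phi uH(u)=\iint_{Q_{\rho'}}\nabla w\cdot\nabla(\phi H(u))+\iint_{Q_{\rho'}}\phi fH(u)\le C\kappa^{-m}\big(\kappa^{c_0}+\kappa^{\frac{1-m}2}\big).
\]
It remains to note that $H(\xi)\ge\kappa^{-m}/C$ for $\xi\ge\frac2\kappa$, by \eqref{eq:P3}.
\end{proof}

Lower densities are treated by De Giorgi's method. We use two standard facts \cite[Chapter~II]{LSU}. Functions which vanish on the lateral boundary satisfy
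\begin{equation}\label{eq:sob}
 \iint|\varphi|^{2+\frac4n}\le C\Big(\sup_t\int\varphi^2\Big)^{\frac2n}\iint|\nabla\varphi|^2 ,
\end{equation}
and for $y_i\ge0$, $c_1>0$ and $c_2>1$,
\begin{equation}\label{eq:fast}
 y_{i+1}\le c_1c_2^iy_i^{1+\frac2n}\ \text{ for all }i\quad\text{and}\quad c_1^{n/2}c_2^{n^2/4}y_0\le1\qquad\text{imply}\qquad y_i\to0 .
\end{equation}

\begin{lemma}\label{lm:dg}
Let $\rho\in[\frac12,1)$ and $Q:=B_\varrho\times(-\varrho,\rho)$ with $\varrho\le\frac12$. Let $\zeta\in C^2(\overline Q;[0,1])$ vanish near the lateral boundary and the bottom of $Q$. For $1\le l<l'\le\frac1\kappa$ put $d:=l'-l$ and
\[
 \mathcal Y:=\|\zeta\|_{C^2}^2\Big(\iint_Q(u-l)_++C(\rho)\kappa^{c_0}\frac{l'}d\Big).
\]
Then, for a suitable $C(\rho)$ and with $C$ independent of $\rho$,
\[
 \sup_{-\varrho<t<\rho}\int\zeta^2(u-l')_+\le C\mathcal Y,\qquad
 \big|\{\zeta=1\}\cap\{u\ge l'\}\big|\le C\,\frac{l'}d\,d^{-m-\frac2n}\mathcal Y^{1+\frac2n}.
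\]
\end{lemma}

\begin{proof}
Let $\chi(\xi):=\min\{1,(\xi-l)_+/d\}$, $\Phi(\xi):=\int_0^\xi\chi$ and $\Psi(\xi):=\int_0^\xi\chi P'$. Then $\Phi(\xi)+\Psi(\xi)\le C(\xi-l)_+$. Testing with $\zeta^2\chi(u)$, and using the form \eqref{eq:split} of the flux where the gradient falls on $\zeta$, we get
\[
\begin{split}
 \ddt\int\zeta^2\Phi(u)+d\int\zeta^2\hat D(u)|\nabla\chi(u)|^2
 ={}&\int(\zeta^2)_t\Phi(u)+\int\Psi(u)\Delta\zeta^2+\kappa\int\zeta^2\hat S(u)(\nabla w+b)\cdot\nabla\chi(u)\\
 &-\kappa\int\chi(u)\hat S(u)(\nabla h-b)\cdot\nabla\zeta^2 .
\end{split}
\]
Where $\nabla\chi(u)\ne0$, we have $\hat D(u)\ge K^{-1}(l')^{m-1}$ and $\hat S(u)\le Kl'$. So half of the second term on the left absorbs the third term on the right, up to a remainder whose time integral is at most
\[
 C\kappa^2(l')^{3-m}d^{-1}X(\rho)\le C\kappa^mX(\rho)\frac{l'}d\le C(\rho)\kappa^{c_0}\frac{l'}d .
\]
The time integral of the last term is at most $C\|\zeta\|_{C^2}^2(\kappa+(\kappa Y(\rho))^{1/2})\le C(\rho)\|\zeta\|_{C^2}^2\kappa^{c_0}$. Since $d\chi(u)^2\le(u-l)_+$, we arrive at
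\[
 \sup_t\int\zeta^2\Phi(u)+(l')^{m-1}d\iint_Q|\nabla(\zeta\chi(u))|^2\le C\mathcal Y .
\]
The first claim follows from $\Phi(\xi)\ge(\xi-l')_+$. The second follows from $\Phi\ge\frac d2\chi^2$ and \eqref{eq:sob} with $\varphi=\zeta\chi(u)$.
\end{proof}

We can now show that, for weak coupling, the mass is evenly spread down to any prescribed scale. The condition $m>\frac{n-2}n$ plays the same role as in the $L^1$--$L^\infty$ smoothing of the fast diffusion equation \cite{HP}.

\begin{lemma}\label{lm:smooth}
There is $L>0$ such that for each $\theta\in(0,1)$ one can find $\kappa_0(\theta)>0$ with the following property. If \eqref{P} and \eqref{eq:P3} hold with $\kappa\le\kappa_0(\theta)$, then
\[
 \int_{B_\varrho}u(\cdot,t)\le L\varrho^n\qquad\text{for all }\varrho\in[\theta,1]\text{ and }t\in[0,1].
\]
\end{lemma}

\begin{proof}
Fix $\rho\in[\frac12,1)$ and consider any sequence of such solutions with $\kappa\to0$; metrics and coefficients may vary along it. For $L_0\ge1$ let
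\[
 l_i:=L_0(2-2^{-i}),\qquad\varrho_i:=\tfrac14(1+2^{-i}),\qquad Q^i:=B_{\varrho_i}\times(-\varrho_i,\rho),\qquad y_i:=\limsup\iint_{Q^i}(u-l_i)_+ .
\]
Then $y_0\le2K$. We apply Lemma~\ref{lm:dg} in $Q^i$ with $l=l_i$, $l'\in[l_{i+1},\frac1\kappa]$ and a cutoff satisfying $\zeta=1$ in $Q^{i+1}$ and $\|\zeta\|_{C^2}\le C4^i$. As $l'/d\le2^{i+2}$,
\[
 \big|Q^{i+1}\cap\{u\ge l'\}\big|\le C^{i+1}(l'-l_i)^{-m-\frac2n}\big(y_i+o(1)\big)^{1+\frac2n}
\]
along the sequence, uniformly in $l'$. Furthermore,
\[
 (u-l_{i+1})_+\le\int_{l_{i+1}}^{1/\kappa}\mathbf 1_{\{u\ge l'\}}\,\mathrm dl'+\kappa^{-1}\mathbf 1_{\{u\ge1/\kappa\}}+u\mathbf 1_{\{u\ge2/\kappa\}}.
\]
Because $m+\frac2n>1$, and by Lemma~\ref{lm:dense}, the integrals of the last two terms over $Q^{i+1}$ tend to zero. Hence
\[
 y_{i+1}\le C^{i+1}L_0^{1-m-\frac2n}y_i^{1+\frac2n},
\]
with $C$ independent of $\rho$ and of the sequence. By \eqref{eq:fast} we can fix $L_0$, also independent of both, such that $y_i\to0$. Thus the integral of $(u-2L_0)_+$ over $B_{1/4}\times(-\frac14,\rho)$ tends to zero. The first estimate in Lemma~\ref{lm:dg} then gives
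\[
 \sup_{0\le t\le\rho}\int_{B_{1/8}}(u-3L_0)_+\to0 .
\]
The sequence was arbitrary, so this supremum is at most $\theta^n$ whenever $\kappa\le\kappa_0(\rho,\theta)$.

For $\varrho\ge\frac1{16}$ the claim follows from \eqref{eq:P2}. For $\varrho\in[\theta,\frac1{16}]$ and $t\in[0,\rho]$ we have just seen that $\int_{B_{2\varrho}}u\le CL_0\varrho^n$. For $t\in[\rho,1]$, Lemma~\ref{lm:move} with a cutoff between $B_\varrho$ and $B_{2\varrho}$ yields
\[
 \int_{B_\varrho}u(\cdot,t)\le CL_0\varrho^n+C\theta^{-2}(1-\rho)^{\frac{1-\sigma_1}2}.
\]
We choose $\rho=\rho(\theta)$ such that the last term is at most $\theta^n$.
\end{proof}

\section{Pointwise estimates near points of small mass}\label{sec:eps}

From now on $(u,v)$ is a solution of \eqref{KS}. Unless indicated otherwise, constants depend only on $\Omega,m,K_0$ and $\beta$.

We first fix coordinates. Let $x_0\in\Ob$, $d:=\operatorname{dist}(x_0,\partial\Omega)$ and $R\le R_0$, where $R_0=R_0(\Omega)\le1$ is small. If $d\ge R$, put $\pi(y):=x_0+\frac R2y$. Otherwise let $\Upsilon(y',y_n)$ be boundary normal coordinates centered at the boundary point nearest to $x_0$, with $y_n$ the distance to $\partial\Omega$ and $D\Upsilon(0)$ orthogonal, and put
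\[
 \pi(y):=\Upsilon\big(\tfrac R2y',\,|d+\tfrac R2y_n|\big).
\]
In normal coordinates the Euclidean metric has no mixed tangential--normal entries. Therefore $g:=R^{-2}(D\pi)^TD\pi$ is continuous across the fold, and it is admissible in $B_1$ if $R_0$ is small. If $\varphi\in C^2(\Ob)$ and $\partial_\nu\varphi=0$, then $\varphi\circ\pi\in C^2(\overline B_1)$. Finally, $\pi$ is at most two-to-one with $\Omega_{\rho R/4}(x_0)\subset\pi(B_\rho)\subset\Omega_{\rho R}(x_0)$, so that
\begin{equation}\label{eq:chart}
 \int_{\Omega_{\rho R/4}(x_0)}\varphi\le R^n\int_{B_\rho}\varphi\circ\pi\le2\int_{\Omega_{\rho R}(x_0)}\varphi\qquad\text{for }\varphi\ge0\text{ and }\rho\le1 .
\end{equation}

The following lemma links \eqref{KS} to \eqref{P}.

\begin{lemma}\label{lm:loc}
For each $K_1\ge1$ there is $K\ge1$ with the following property. Let $x_0\in\Ob$, $R\le R_0$, $A>0$ and $0<\tau\le\min\{R^2A^{1-m},A^{-1}\}$. Let $J\subset(0,T)$ be a compact interval, and suppose that $\|v_0\|_{W^{1,\infty}(\Omega)}\le K_1AR$ and
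\[
 \M(x_0,t,R')\le K_1AR^\beta(R')^{n-\beta}\qquad\text{for all }t\in J\text{ and }R'\ge R .
\]
Then, for any $t_*\in J$, the function $\hat u(y,t):=A^{-1}u(\pi(y),t_*+\tau t)$ is the first component of a solution of \eqref{P} on $\tau^{-1}(J-t_*)$, with
\[
 \kappa=A\tau,\qquad\eps=R^2/\tau,\qquad\hat D(\xi)=\tau R^{-2}D(A\xi),\qquad\hat S(\xi)=A^{-1}S(A\xi).
\]
If moreover $t\in J$ and $u\le K_1A$ in $\Omega_{2R}(x_0)\times((t-R^2)_+,t)$, then $|\nabla v(\cdot,t)|\le KAR$ in $\Omega_R(x_0)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the kernel of the Neumann semigroup $e^{t(\Delta-1)}$. The Gaussian estimates for $\Gamma$ and $\nabla_x\Gamma$ \cite{EI} show that $\Gamma_1:=|\nabla_x\Gamma|+t^{-1/2}\Gamma$ satisfies
\begin{equation}\label{eq:kernel}
 \Gamma_1(x,y,t)\le C\big(|x-y|+\sqrt t\big)^{-n-1},\qquad\|\Gamma_1(\cdot,y,t)\|_{L^p(\Omega)}\le Ct^{\vt-1}.
\end{equation}
We also recall that $\|\nabla e^{t(\Delta-1)}v_0\|_{L^\infty}\le C\|v_0\|_{W^{1,\infty}}$. Take a smooth nonincreasing $\chi$ with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$, and let
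\[
 w(t):=\int_0^t\chi\Big(\frac{t-t'}{R^2}\Big)e^{(t-t')(\Delta-1)}u(t')\,\mathrm dt'
\]
be the recently produced part of the signal. Then $w\ge0$, $\partial_\nu w=0$, and $v-w$ is smooth for $t>0$. Moreover $w_t=\Delta w-w+u-k_0$, where $k_0$ is defined like $w$, with $-R^{-2}\chi'$ in place of $\chi$.

Let $t\in J$, $x\in\Omega_R(x_0)$ and $\mathcal N:=\Omega_{2R}(x_0)\times((t-\frac{R^2}2)_+,t)$, and let constants depend on $K_1$. Outside $\mathcal N$ we have $|x-y|+\sqrt{t-t'}\ge\frac R2$. A dyadic decomposition and $\beta>1$ give
\begin{equation}\label{eq:far}
 \iint_{(\Omega\times(0,t))\setminus\mathcal N}\Gamma_1(x,y,t-t')u(y,t')\,\mathrm dy\,\mathrm dt'\le C\sum_{i\ge0}(2^iR)^{1-n}\M(x_0,t,2^iR)\le CAR .
\end{equation}
The same integral over $\mathcal N$ is bounded in $L^p(\Omega)$ by $CR^{2\vt}\M(x_0,t,2R)\le CAR^{1+n/p}$. The set $\mathcal N$ contributes neither to $v-w$ nor to $k_0$, and $\Gamma\le R\,\Gamma_1$ for times up to $R^2$. Consequently, in $\Omega_R(x_0)$,
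\[
 |\nabla(v-w)|\le CAR,\qquad0\le k_0\le CA,\qquad\|\nabla w\|_{L^p}+R^{-1}\|w\|_{L^p}\le CAR^{1+\frac np}.
\]
Now let $\hat w$, $\hat v$ and $k$ be the pull-backs of $\frac w{AR^2}$, $\frac v{AR^2}$ and $\frac{w+k_0}A$, and let $b:=\nabla(\hat v-\hat w)$. The equations in \eqref{P} hold away from the fold and hence, the fluxes being continuous, weakly in $B_1$. The above bounds and $W^{1,p}\hookrightarrow L^2$ give \eqref{eq:P2}, while \eqref{eq:DS} and the condition on $\tau$ give \eqref{eq:P1} and $\kappa\le1$.

The last claim follows from \eqref{eq:far} and $\iint_{\mathcal N}\Gamma_1(x,y,t-t')\,\mathrm dy\,\mathrm dt'\le CR$.
\end{proof}

In terms of
\[
 \Theta(x,t,r):=r^{\alpha-\beta}\sup_{R\ge r}R^{\beta-n}\M(x,t,R),
\]
condition \eqref{eq:small} reads $\Theta(x_0,t_0,r)\le\eta$. We now show that it passes to a smaller scale at a later time.

\begin{lemma}\label{lm:step}
There are $\delta_0,\eta_0\in(0,1)$ and $\theta\in(0,\frac15]$ such that for each $\eta\le\eta_0$ there is $r_0>0$, depending also on $\eta$, $M$ and $\|v_0\|_{W^{1,\infty}(\Omega)}$, with the following property. Put $\delta:=\delta_0\eta^{1-m}$. If $x_0\in\Ob$, $r\le r_0$ and $0<t_0<t_1<T$ with $\frac12\delta r^\alpha\le t_1-t_0\le\delta r^\alpha$, then
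\[
 \Theta(x_0,t_0,r)\le\eta\qquad\text{implies}\qquad\Theta(x_0,t_1,\theta r)\le\eta .
\]
\end{lemma}

\begin{proof}
We choose $\delta_0$, $\theta$ and $\eta_0$ below, in this order, and then take $r_0\le R_0$ so small that
\begin{equation}\label{eq:r0}
 \eta r_0^{\beta-\alpha}\ge1+\|v_0\|_{W^{1,\infty}(\Omega)}+(16/R_0)^nM,\qquad4r_0^{2-\alpha}\le\delta .
\end{equation}
Let $A_R:=\eta r^{\beta-\alpha}R^{-\beta}$. The assumption says that $\M(x_0,t_0,R)\le A_RR^n$ for $R\ge r$. By \eqref{eq:r0}, $A_r\ge1$, and $\|v_0\|_{W^{1,\infty}}\le A_RR$ for $R\le1$.

\emph{Step 1: No large mass arrives from outside.}
We claim that
\begin{equation}\label{eq:tail}
 \sup_{t_0\le t\le t_1}\int_{\Omega_R(x_0)}u(\cdot,t)\le3\cdot16^nA_RR^n\qquad\text{for all }R\ge r .
\end{equation}
For any $R\ge r$ for which this holds, splitting the time integral in \eqref{eq:M} at $t_0$ gives
\begin{equation}\label{eq:tail2}
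 \M(x_0,t,R)\le K_1A_RR^n\quad\text{for }t\in[t_0,t_1],\qquad K_1:=1+3\cdot16^n(1+\vt^{-1}).
\end{equation}
For $R\ge R_0/16$, \eqref{eq:tail} follows from \eqref{eq:r0}. By downward induction it suffices to prove it for a given $R\in[r,R_0/16)$, assuming it for all radii $\ge R':=16R$.

We apply Lemma~\ref{lm:loc} on $[t_0,t_1]$ with radius $R'$, $A=A_{R'}$ and $\tau=\eta^{1-m}r^\alpha=r^2A_r^{1-m}$. This is allowed, since $R\mapsto R^2A_R^{1-m}$ is increasing and $\kappa=\eta^{2-m}(r/R')^\beta\le1$. Also $\eps=(R'/r)^2A_r^{m-1}\le\kappa^{-2/\beta}$, and the rescaled time interval has length at most $\delta_0$. Lemma~\ref{lm:move}, with a fixed cutoff between $B_{1/4}$ and $B_{1/2}$, and \eqref{eq:chart} yield
\[
 \int_{\Omega_R(x_0)}u(\cdot,t)\le2\int_{\Omega_{R'}(x_0)}u(\cdot,t_0)+C\delta_0^{\frac{1-\sigma_1}2}A_{R'}(R')^n\le\Big(2+C\delta_0^{\frac{1-\sigma_1}2}\Big)16^nA_RR^n .
\]
We fix $\delta_0$ such that the bracket is at most $3$, and \eqref{eq:tail} follows.

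\emph{Step 2: The mass inside spreads out.}
By \eqref{eq:tail2} we may apply Lemma~\ref{lm:loc} with radius $r$, $A=A_r$, $\tau=\frac{t_1-t_0}2$ and $t_*=\frac{t_0+t_1}2$. Now $\kappa\le\eta^{2-m}$, and $r^2\le\tau$ by \eqref{eq:r0}. Furthermore $\hat D(\xi)\ge\frac{\delta_0}{8K_0}\xi^{m-1}$ for $\xi\ge1$. So \eqref{eq:P3} holds after enlarging $K$, independently of $\eta$ and $\theta$. If $\eta^{2-m}\le\kappa_0(\theta)$, then Lemma~\ref{lm:smooth} and \eqref{eq:chart} give
\[
 \int_{\Omega_R(x_0)}u(\cdot,t)\le CA_rR^n\qquad\text{for }R\in[\theta r,\tfrac r4]\text{ and }t\in[t_1-r^2,t_1].
\]
For $R\in[\frac r4,r]$ the same follows from \eqref{eq:tail}. Since $A_r\le A_R$ for $R\le r$, this and \eqref{eq:tail2} show that $\M(x_0,t_1,R)\le C_1A_RR^n$ for all $R\ge\theta r$, with $C_1$ independent of $\theta$ and $\eta$. In other words,
\[
 \Theta(x_0,t_1,\theta r)\le C_1\theta^{\alpha-\beta}\eta .
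\]
We choose $\theta\le\frac15$ with $C_1\theta^{\alpha-\beta}\le1$, and then $\eta_0$ with $\eta_0^{2-m}\le\kappa_0(\theta)$.
\end{proof}

It remains to pass from small mass at all scales to a pointwise bound.

\begin{proof}[Proof of Theorem~\ref{th:eps}]
Let $\eta\le\min\{\eta_0,\theta\}$, to be fixed below, and take $\delta$ and $r_0$ from Lemma~\ref{lm:step}. We prove the theorem with $2^{-n-1}\eta$ in place of $\eta$. If $|x-x_0|\le r\le R$, then $\M(x,t_0,R)\le2\M(x_0,t_0,2R)$. Hence $\Theta(x,t_0,r)\le\eta$ for all $x\in\Ob$ with $|x-x_0|\le r$.

By Lemma~\ref{lm:step} and induction on $i\ge1$, we have $\Theta(x,t,\theta^ir)\le\eta$ for these $x$ and all $t<T$ with
\[
 \Big(\frac12+\sum_{1\le i'<i}\theta^{\alpha i'}\Big)\delta r^\alpha\le t-t_0\le\delta r^\alpha .
\]
The bracket is at most $\frac34$. Put $t_*:=t_0+\frac34\delta r^\alpha$, take any $t_1\in(t_*,T)$ with $t_1\le t_0+\delta r^\alpha$, and let $Q:=(\Ob\cap\overline B_r(x_0))\times[t_*,t_1]$. Then
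\begin{equation}\label{eq:all}
 \Theta(x,t,\ell)\le\eta/\theta\le1\qquad\text{for all }(x,t)\in Q\text{ and }\ell\in(0,r].
\end{equation}
We claim that $d^\alpha u\le4^\alpha$ in $Q$, where $d(x,t):=\min\{r-|x-x_0|,(t-t_*)^{1/\alpha}\}$. This implies \eqref{eq:bound}.

Suppose not. Let $(\bar x,\bar t)$ maximize $d^\alpha u$ over $Q$ and put $\ell:=u(\bar x,\bar t)^{-1/\alpha}$, so that $d(\bar x,\bar t)>4\ell$. The set $\Omega_{2\ell}(\bar x)\times[\bar t-2\ell^\alpha,\bar t]$ lies in $Q$. On it $d\ge\frac12d(\bar x,\bar t)$, and therefore $u\le4\ell^{-\alpha}$. By \eqref{eq:all} and \eqref{eq:r0}, both parts of Lemma~\ref{lm:loc} apply at $\bar x$ with $K_1=4$, $R=\ell$, $A=\ell^{-\alpha}$, $\tau=\ell^\alpha$ and $J=[\bar t-\ell^\alpha,\bar t]$. We obtain a solution of
\[
 \hat u_t=\nabla\cdot\big(\hat D(\hat u)\nabla\hat u-\hat S(\hat u)\nabla\hat v\big)\qquad\text{in }B_1\times[-1,0]
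\]
with $\hat u\le4$, $\hat u(0,0)=1$, $|\hat S(\hat u)\nabla\hat v|\le C$ and $\int_{B_1}\hat u\le2\eta/\theta$. Moreover $C^{-1}\le\hat D\le C$ on $[\frac12,4]$.

Let $l_i:=\frac34-2^{-i-2}$ and $\varrho_i:=\frac14(1+2^{-i})$, and let $y_i$ be the measure of $\{\hat u>l_i\}$ in $B_{\varrho_i}\times(-\varrho_i,0)$. We test with $\zeta_i^2(\hat u-l_i)_+$, where $\zeta_i$ is a parabolic cutoff between the $(i+1)$st and the $i$th of these cylinders. For $\varphi:=\zeta_i(\hat u-l_i)_+$ this gives $\sup_t\int\varphi^2+\iint|\nabla\varphi|^2\le C4^iy_i$. By \eqref{eq:sob},
\[
 y_{i+1}\le C^{i+1}y_i^{1+\frac2n},\qquad y_0\le4\eta/\theta .
\]
We fix $\eta$ so small that \eqref{eq:fast} applies. Then $\hat u(0,0)\le\frac34$, a contradiction.
\end{proof}

\section{Size of the blow-up set and existence of profiles}\label{sec:profile}

Throughout this section $s\in[n-\alpha,n-1)$. We fix $\beta\in(1,n-s)$, which implies $\beta<\alpha$, and take $\eta$, $\delta$ and $r_0$ from Theorem~\ref{th:eps}. Mass conservation limits the set on which the criterion fails.

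\begin{lemma}\label{lm:cover}
For all $t_0\in(0,T)$ and $r>0$, the set $E(t_0,r):=\{x\in\Ob:\Theta(x,t_0,r)>\eta\}$ can be covered by finitely many balls whose radii $r_k$ satisfy
\[
 \sum_kr_k^s\le CMr^{s+\alpha-n}\qquad\text{and}\qquad r_k^{n-\beta}\le CMr^{\alpha-\beta}.
\]
\end{lemma}

\begin{proof}
Let $R_i:=2^ir$ for $i\ge0$. Each point of $E(t_0,r)$ belongs to one of the sets
\[
 E_i:=\big\{x\in\Ob:\M(x,t_0,R_i)\ge2^{-n-1}\eta r^{\beta-\alpha}R_i^{n-\beta}\big\}.
\]
For fixed $i$, the number $\M(x,t_0,R_i)$ is the mass of $B_{R_i}(x)$ under a measure which does not depend on $x$ and has total mass at most $(1+\vt^{-1})M$. A maximal disjoint family of balls of radius $R_i$ centered in $E_i$ therefore has $N_i\le CMr^{\alpha-\beta}R_i^{\beta-n}$ members, and the doubled balls cover $E_i$. The first claim follows by summing $N_i(2R_i)^s$, since $s+\beta<n$. The second holds because $N_i\ge1$ for every radius that occurs.
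\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:level}]
Define $r$ by $Cr^{-\alpha}=\lambda$, with $C$ from \eqref{eq:bound}. If $\lambda$ is large, then $r\le r_0$, $\delta r^\alpha<T$, and $u\le\lambda$ in $\Ob\times[0,\delta r^\alpha]$ by continuity. For $t\in(\delta r^\alpha,T)$, Theorem~\ref{th:eps} shows that $\{u(\cdot,t)>\lambda\}\subset E(t-\delta r^\alpha,r)$. Now apply Lemma~\ref{lm:cover}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $r$ be small and $t_0:=T-\delta r^\alpha$. If $x\notin E(t_0,r)$, then Theorem~\ref{th:eps} gives
\begin{equation}\label{eq:top}
 u\le Cr^{-\alpha}\qquad\text{in }\Omega_{r/2}(x)\times[T-\tfrac18\delta r^\alpha,T).
\end{equation}
Hence $\B\subset E(t_0,r)$. For $s=n-\alpha$, Lemma~\ref{lm:cover} provides covers of $\B$ with $\sum_kr_k^{n-\alpha}\le CM$ whose largest radius tends to zero with $r$. This proves \eqref{eq:haus}.

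Near a point of $\Ob\setminus\B$, the function $u$ is bounded up to time $T$. By \eqref{eq:kernel} and mass conservation, so are $v$ and $\nabla v$, and the first equation is uniformly parabolic there. We can thus run the local regularity argument of \cite[Lemma~4.3]{F}, which rests on \cite{LSU,Li}. It successively gives a H\"older bound for $u$, a Schauder bound for $v$, a H\"older bound for $\nabla u$ and a Schauder bound for $u$. So $u$ and $v$ are bounded in $C^{2+a,1+a/2}$, for some $a\in(0,1)$, on a smaller neighborhood times $[\frac T2,T)$. This yields $U$, $V$ and the convergence in $C^2_{\rm loc}(\Ob\setminus\B)$. By \eqref{eq:top} we have $\B\cup\{U>Cr^{-\alpha}\}\subset E(t_0,r)$, so that Lemma~\ref{lm:cover} gives the last assertion of the theorem.

Finally, Lemma~\ref{lm:loc} applies at every $x_0\in\Ob$ and on every compact $J\subset(0,T)$ with $R=R_0$, $A=1$ and $\tau=R_0^2$, if we let $K_1$ depend on $M$ and $v_0$. Here $\eps=1$. By Lemma~\ref{lm:move}, $\int\hat u\psi$ has a limit at the final time for all $\psi\in C_c^2(B_{1/2})$, and by density for all $\psi\in C_c^0(B_{1/2})$. On a sufficiently small ball around the origin, $\pi$ is one-to-one if $x_0\in\Omega$ and a.e.\ two-to-one if $x_0\in\partial\Omega$. A partition of unity thus shows that $u(\cdot,t)$ converges weakly-$*$ to a nonnegative measure on $\Ob$. This measure coincides with $U\,\mathrm dx$ outside the Lebesgue null set $\B$, and we let $\mu$ be its restriction to $\B$.
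\end{proof}

\appendix
\section{Occurrence of blow-up in arbitrary domains}

The blow-up results for \eqref{KS} quoted in the introduction concern balls. To see that Theorem~\ref{th:main} has content in every domain, we record a consequence of Lemma~\ref{lm:diss}. Recall that smooth positive data with $\partial_\nu u_0=\partial_\nu v_0=0$ have a maximal solution, and that $u$ is unbounded if the maximal existence time $T$ is finite (see, e.g., \cite{TW}).

\begin{lemma}\label{lm:bu}
For each $M>0$ there is $C_*>0$ such that $T\le3$ for all such data with
\[
 \int_\Omega u_0=M,\qquad\|v_0\|_{W^{1,2}(\Omega)}\le1,\qquad\int_\Omega u_0v_0>C_* .
\]
Data with these properties exist.
\end{lemma}

\begin{proof}
Assume the first two conditions and $T>3$, and let constants depend on $M$. By \eqref{eq:kernel}, $\|v(\cdot,t)\|_{W^{1,p}(\Omega)}\le C$ for $t\le3$. We rescale on $[1,1+2R_0^2]$ as in Lemma~\ref{lm:loc}, with $R=R_0$, $A=1$ and $\tau=R_0^2$, but now with $w=v$, $k_0=0$ and $b=0$. This gives a solution of \eqref{P} on $[-1,1]$ with $\eps=1$. Lemma~\ref{lm:diss}, applied in finitely many charts, provides a time $t$ with $\|v(\cdot,t)\|_{L^\infty(\Omega)}\le C$. The free energy
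\[
 \int_\Omega G_0(u)-\int_\Omega uv+\frac12\|v\|_{W^{1,2}(\Omega)}^2,\qquad G_0(\xi):=\int_1^\xi\int_1^{\xi'}\frac DS,
\]
is nonincreasing \cite{CS1}, and $0\le G_0(\xi)\le C(1+\xi)$ because $m<1$. Comparing its values at $0$ and $t$, we obtain $\int_\Omega u_0v_0\le C_*$ for a constant $C_*$ independent of the data.

Since $W^{1,2}(\Omega)\not\hookrightarrow L^\infty(\Omega)$, we can choose $v_0$ as required with $M\max v_0>C_*$ and then concentrate $u_0$ near a maximum point of $v_0$.
\end{proof}

\end{document}
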